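# An upper limit on R-parity conserving dark matter from partial collider measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collider will determine some of the processes that set the relic density of the lightest supersymmetric particle and leave the others unknown. An upper limit on the relic density is derived which holds whatever the unknown reactions are, with neither kinetic nor chemical equilibrium assumed. Each superpartner needs only a known minimal annihilation rate or a prompt two-body decay. For s-wave annihilation and the textbook expansion history the limit is given in closed form, and lies within a factor 1.4 of an attainable abundance.

## 1. Introduction

The dark matter density is measured to one percent, $\Omega h^2=0.120$ [1], while its particle nature is unknown. In supersymmetry (SUSY) with conserved R-parity the lightest sparticle (LSP) is stable. Its discovery would immediately raise the question of how much of the dark matter it supplies.

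The ATLAS strategy is described by Gjelsten [2]. Masses are extracted from kinematic endpoints and passed to a freeze-out calculation. For favourable benchmarks this gives the relic density to 3% in minimal supergravity [3], and to 10–20% in the minimal supersymmetric model (MSSM) with 24 parameters [4,5]. Without information on the heavy Higgs bosons, only an upper limit is obtained in [4]. The one-sided inference is singled out in [2] as robust: a single sufficiently efficient annihilation process would prove the LSP underabundant, whatever the other processes do. Similar reasoning is used in [6].

That inference rests on the integrated Boltzmann equation [7] with fixed particle content, and in general it is false:

- Weakly annihilating partners raise the abundance [8].
- Loss of kinetic equilibrium changes it by up to an order of magnitude [9].
- Slow conversions [10] and heating by number-changing reactions [11] can also raise it.

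These calculations all require a complete model as input. I know of no earlier limit that covers every completion of a partially measured model.

Such a limit is derived here. Unknown reactions may move particles between species and momenta in any way, but they cannot create free energy. Expansion supplies free energy, and the known processes limit how much of it is kept. The method builds on the H-theorem in the form that follows from unitarity [12]. Entropy production in ordinary freeze-out was studied in [13].

## 2. SUSY dark matter out of equilibrium

The following is assumed throughout.

- The universe is homogeneous and isotropic. All R-even particles form one plasma of temperature $T$ and entropy density $s\propto g_sT^3$, with conserved comoving entropy.
- The sparticles are dilute and unpolarised. Their momentum distributions are arbitrary.
- A species whose annihilation is used has equal particle and antiparticle distributions. For neutralinos this is automatic.

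Let $m$ be the LSP mass and use $x=m/T$ as time. Species $i$ has mass $m_i=\rho_im$ and $g_i$ internal states. Physical rates are converted to rates per unit $x$ by the factor $\kappa/(xH)$, where $H$ is the Hubble rate and $\kappa=1+\frac13\,d\ln g_s/d\ln T\ge1$.

Integrals are taken with the measure $g_i\,d^3p/((2\pi)^3s)$, which is constant in comoving variables. Write $f$ for the occupation number and

$$\bar f=e^{-E/T},\qquad r=f/\bar f,\qquad \omega=m_i/E,\qquad Y_i=\int_i f,\qquad \bar Y_i=\int_i\bar f .$$

The evolution starts at any $x_0$ beyond which the $\bar Y_i$ decrease. The free energy is

$$F=\sum_iF_i,\qquad F_i=\int_i\,(f\ln r-f+\bar f)\ge0 ,$$

and $F(x_0)=0$ for an equilibrium start. Since $r\ln r-r+1\ge ur-e^u$,

$$F_i\ge uY_i-e^u\bar Y_i\qquad\text{for every }u. \tag{1}$$

At fixed comoving momentum the Boltzmann equation is $f'=C[f]$. It gives

$$F'=\sum_i\int_i w\,(f-\bar f)-D,\qquad w=\Big(\frac ET\Big)'=\frac{m_i^2-(\kappa-1)p^2}{mE}\le\rho_i\,\omega , \tag{2}$$

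where $D=-\sum_i\int_iC\ln r$ is the dissipation.

A reaction takes a collection $I$ of sparticle states, possibly empty, to a collection $I'$. Its rate is $R_{II'}r_I$, where $R_{II'}\ge0$ is the equilibrium rate and $r_I$ is the product of $r$ over $I$. Unitarity gives $\sum_{I'}R_{II'}=\sum_{I'}R_{I'I}$, also with CP violation [12]. Therefore

$$D=\sum R_{II'}\,r_I\ln(r_I/r_{I'})\ \ge\ \sum R_{II'}(r_I-r_{I'})=0 .$$

Here a *known* process means a lower limit on a rate, interference included, which holds in both directions. Subtracting it preserves the unitarity relation, so the remainder still has $D\ge0$. That remainder may contain coannihilation, resonances, conversions, self-scattering and reactions with any number of legs. It is dropped from (2), and nothing else about it is used.

## 3. Known processes

Each species must either decay as in Section 3.1 or annihilate as in Section 3.2 or 3.3. The decaying species will be eliminated from (2). For each annihilating species, the LSP included, it will be shown that

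$$\int_i w(f-\bar f)-D_i\le\alpha_i\Delta_i-\lambda_id_i+c_i,\qquad d_i=\Delta_i(\Delta_i+2\bar Z_i)\ln\Big(1+\frac{\Delta_i}{\bar Z_i}\Big). \tag{3}$$

Here $D_i$ is the known dissipation, $0\le\Delta_i\le Y_i$ and $0<\bar Z_i\le\bar Y_i$. The coefficients $\alpha_i,\lambda_i,c_i\ge0$ and $\bar Z_i$ do not depend on $f$.

Two standard inequalities are needed. Let $\langle\cdot\rangle$ be a probability average, let $h\ge0$ with $\langle h\rangle=1$, and put $k=\langle h\ln h\rangle$. Then

$$\langle Gh\rangle\le k+\ln\langle e^G\rangle,\qquad\quad \langle G\rangle-\langle Gh\rangle\le\sqrt{2k\langle G^2\rangle}\quad(G\ge0). \tag{4}$$

The first is Gibbs' inequality. For the second, apply the first to $-tG$, use $e^{-z}\le1-z+z^2/2$ for $z\ge0$, and optimise over $t>0$.

### 3.1 Prompt decays

Consider $j\to i+X$, with $X$ a plasma particle. Let $\Gamma$ be half the vacuum partial width per unit $x$; the half allows for Pauli blocking. Suppose that the weight $w$ of $j$ obeys $w\le A\omega$ with $A\le\Gamma$. Initially $A=\rho_j$, so a width above $2Hm_j/T$ suffices.

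The term of $j$ in (2) can then be traded for an addition $\hat w$ to the weight of $i$:

$$\int_jw(f-\bar f)-D_{\rm dec}\le\int_i\hat w(f-\bar f)+c_j,\qquad c_j=\int_j\frac{w^2\bar f}{3\Gamma\omega}, \tag{5}$$

$$\hat w\le\epsilon\,\omega,\qquad \epsilon=\frac34A\,\frac{g_j}{g_i}\,\frac{m_j^3}{m_i^3}\,\frac{T^2}{q^2},\qquad q=\frac{m_j^2-m_i^2-m_X^2}{2m_i}. \tag{6}$$

To prove (5), let $W$ be the equilibrium decay rate between a parent state and a daughter state. Its marginals are $\Gamma\omega\bar f$ for the parent and $\Gamma_{\rm inv}\bar f$ for the daughter. The dissipation is

$$D_{\rm dec}=\iint W(r_j-r_i)\ln\frac{r_j}{r_i}\ge4\iint W\big(\sqrt{r_j}-\sqrt{r_i}\big)^2 .$$

With $t=w/(\Gamma\omega)\le1$, the parent's term in (2) is $\iint Wt(r_j-1)$. Maximising over $r_j$ gives

$$tr_j-4\big(\sqrt{r_j}-\sqrt{r_i}\big)^2\le\hat t\,r_i,\qquad \hat t=\frac{4t}{4-t},\qquad 0\le\hat t-t\le\frac{t^2}3 .$$

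This is (5), with $\hat w\bar f=\int_jW\hat t$. It also shows that $\hat w\le4A\Gamma_{\rm inv}/(3\Gamma)$.

For a daughter of momentum $p$, two-body kinematics gives

$$\Gamma_{\rm inv}=\Gamma\,\frac{g_j}{g_i}\,\frac{m_j^3}{m_i^3}\,\frac{\omega}{E_+-E_-}\int_{E_-}^{E_+}e^{-E_X/T}dE_X,\qquad E_\pm=\frac{qE\pm p\sqrt{q^2-m_X^2}}{m_i}.$$

Use $e^{-z}\le4/(ez)^2$. The mean of $E_X^{-2}$ over the interval is $1/(E_+E_-)\le q^{-2}$. Since $16/(3e^2)<3/4$, (6) follows.

Repeating this step from the heaviest species downwards removes whole cascades. From now on $w$ includes the additions. It remains bounded by a multiple of $\omega$. Also $\int w\bar f\ge0$ is preserved, since this integral starts as $-\bar Y_i'$ and $\hat t\ge t$.

The mean of $\hat w$ is Boltzmann suppressed, and its maximum is suppressed by $x^{-2}$. For a direct decay to the LSP with massless $X$, one has $\epsilon=3(g_j/g_i)(1-\rho_j^{-2})^{-2}x^{-2}$.

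### 3.2 s-wave annihilation

Annihilation contributes $-\int Q\,(ff_2-\bar f\bar f_2)$ to $C$. The integral is over the second particle, and $Q=\kappa s\,\sigma v/(xH)$ with $v$ the Møller velocity. Suppose that at all energies

$$\sigma v\ge\sigma_i\,\omega\omega_2,\qquad\text{and put}\qquad\lambda_i=\frac{\kappa s\sigma_i}{xH}. \tag{7}$$

No information on elastic scattering is needed in this case.

Drop the index $i$, and put $Z=\int\omega f$, $\bar Z=\int\omega\bar f$ and $\Delta=\max(Z-\bar Z,0)$. Average with $\omega\bar f/\bar Z$ and write $r=(Z/\bar Z)h$. Since $\langle\ln h\rangle\le0$,

$$D_i=\lambda\Big[Z\!\int\omega f\ln r-\bar Z\!\int\omega\bar f\ln r\Big]\ge\lambda(Z^2-\bar Z^2)\ln\frac Z{\bar Z}+\lambda Z^2k\ge\lambda d+\lambda Z^2k .$$

With $\phi=w/\omega$,

$$\int w(f-\bar f)=\langle\phi\rangle(Z-\bar Z)+Z\langle\phi(h-1)\rangle .$$

Let $\phi_+=\sup\phi$ and $\theta=\phi_+-\langle\phi\rangle$. Then (3) holds with any of the following choices.

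1. *At all times:* $\alpha=\langle\phi\rangle$ and $c=V/(2\lambda)$, where $V=\langle(\phi_+-\phi)^2\rangle$. By (4) the last term is at most $Z\sqrt{2kV}\le\lambda Z^2k+V/(2\lambda)$.

2. *While $\lambda\bar Z\ge2\theta$:* $\alpha=\langle\phi\rangle$ and $c={\rm Var}(\phi)/\lambda$. If $\lambda Z\ge\theta$, apply Gibbs' inequality to $G=(\phi-\langle\phi\rangle)/(\lambda Z)\le1$ and use $e^G\le1+G+G^2$. Otherwise $Z<\bar Z/2$, and the last term is at most $Z\theta\le\lambda\bar Z^2/4<D_i$.

3. *At all times, even for $\lambda=0$:* $\alpha=\phi_+$ and $c=\theta\bar Z$. This follows from $\int wf\le\phi_+Z$, and is the appropriate choice long after freeze-out.

For $\kappa=1$ and no decaying parents, $\phi$ is constant, so $\alpha=\rho_i$ and $c=0$.

Condition (7) is met by gauge interactions. For a fermion pair annihilating to two photons, put $\cosh\eta=u=p\cdot p_2/m_i^2$. Dirac's cross section is

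$$\frac{\sigma v}{\omega\omega_2}=\frac{\pi\alpha_{\rm em}^2}{m_i^2}\;\frac{(u^2+4u+1)\,\eta/\sinh\eta-u-3}{u+1}.$$

Since $\eta/\sinh\eta\ge3/(u+2)$, the last fraction is at least $1+(u+5)(u-1)/[(u+1)(u+2)]$. The threshold value is therefore a valid $\sigma_i$. It is halved when particle and antiparticle are counted as one species.

### 3.3 General annihilation with elastic scattering

A bino annihilates mainly in the p-wave and violates (7). However, the slepton exchange that annihilates it also scatters it off the plasma.

Now average with $\bar f/\bar Y$ and write $r=(Y/\bar Y)h$. Suppose that the known elastic scattering satisfies

$$D_{\rm el}\ge\gamma Yk . \tag{8}$$

This holds for the Fokker–Planck term in standard use, Eq. (8) of [9], which can be written

$$\partial_tf=\tfrac12\gamma_T\,p^{-2}\partial_p\big(p^2TE\bar f\,\partial_pr\big).$$

To see this, set $d\ell=dp/\sqrt{TE}$. The equilibrium measure is $e^{-\Psi}d\ell$, with $\Psi=E/T-2\ln p-\frac12\ln E+{\rm const}$, and

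$$\frac{d^2\Psi}{d\ell^2}=1-\frac{p^2}{2E^2}+T\Big(\frac{2E}{p^2}-\frac3{2E}+\frac{3p^2}{4E^3}\Big)\ge\frac12 .$$

The Bakry–Émery theorem [14] states that a lower bound $K>0$ on this second derivative implies $k\le\langle(\partial_\ell h)^2/h\rangle/(2K)$. Hence (8) holds with $\gamma=\kappa\gamma_T/(2xH)$.

Let $Q$ be any known annihilation kernel, and put

$$\lambda=\langle Q\rangle,\qquad B^2=4\langle Q^2\rangle/\lambda^2,\qquad V=\langle(\sup w-w)^2\rangle .$$

Choose $\delta>0$ such that

$$4\gamma\delta\ge\big(\sqrt{2V}+\alpha B\big)^2,\qquad\alpha=\langle w\rangle+\delta . \tag{9}$$

Then (3) holds with $\bar Z=\bar Y$ and $c=\delta\bar Y$.

To prove this, define $Z=Y\max(1-B\sqrt k,0)$ and $\Delta=\max(Z-\bar Y,0)$. The pair density $hh_2$ has entropy $2k$, so (4) gives $\mathcal R=\iint Qff_2\ge\lambda Z^2$. The log-sum inequality then gives

$$D_{\rm ann}\ge\tfrac12(\mathcal R-\lambda\bar Y^2)\ln\frac{\mathcal R}{\lambda\bar Y^2}\ge\lambda d .$$

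Finally, by (4), (8) and (9),

$$\int wf-D_{\rm el}\le Y\big(\langle w\rangle+\sqrt{2kV}-\gamma k\big)\le\alpha Y(1-B\sqrt k)\le\alpha Z .$$

Subtracting $\int w\bar f=(\alpha-\delta)\bar Y$ completes the proof.

The correction $\delta$ is of order $1/\gamma$, however strong the unknown reactions are. Near and after kinetic decoupling one uses choice 3 of Section 3.2 with $\lambda=0$.

## 4. The limit

Sums now run over the annihilating species, except that $c$ denotes the total of all $c_i$ and $c_j$. Take functions $\lambda$ and $\alpha$ with

$$\frac1\lambda\ge\sum_i\frac{\rho_i^2}{\lambda_i},\qquad\alpha\ge\max_i\frac{\alpha_i}{\rho_i}. \tag{10}$$

Choose times $x_0\le x_f\le x_1$, constants $y_i$, and a positive function $U(x)\to\infty$ such that

$$e^{\rho_iU}\bar Y_i\le y_i\quad(x\ge x_f),\qquad U'\le\alpha\quad(x\ge x_1).$$

The natural choice is $U=-\ln\bar Y_{\rm LSP}+{\rm const}$. Put $U_1=U(x_1)$, and let $\Phi$ and $M$ be finite numbers with

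$$\Phi\ge F(x_0)+\int_{x_0}^{x_f}\frac{\alpha^2dx}{8\lambda}+\int_{x_f}^{x_1}\frac{\alpha^2dx}{4\lambda U}+\int_{x_0}^\infty c\,dx+\sum_i\Big(y_i+\frac{y_i^2}{2e}\int_{x_f}^\infty\lambda_i\,dx\Big),$$

$$M\ge\exp\int_{x_1}^\infty\frac{\alpha-U'}U\,dx .$$

**Result.** *Suppose that*

$$2\lambda U\le\alpha\Big(\frac{U_1}\Phi+\int_{x_1}^x\lambda\,dx\Big)\qquad\text{for all }x\ge x_1. \tag{11}$$

*Then, whatever the unknown reactions, the late-time yield $Y_\infty=\limsup\sum_i\rho_iY_i$ obeys*

$$\boxed{\;Y_\infty\le M\Big(\frac{U_1}{\Phi}+\int_{x_1}^\infty\lambda\,dx\Big)^{-1}.\;} \tag{12}$$

The relic density is $\Omega h^2=2.74\times10^8\,(m/{\rm GeV})\,Y_\infty$. Condition (11) can always be met by lowering $\lambda$ beyond $x_1$.

**Proof.** Put $R=1+\Delta_i/\bar Z_i$. Then $\ln R\ge2(R-1)/(R+1)$ and $(R-1)^2(U-\ln R)\le e^{2U-1}/2$. These give $d_i\ge2\Delta_i^2$ and, for $x\ge x_f$, $d_i\ge U\Delta_i^2-y_i^2/(2e)$. Completing squares, for any $a$,

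$$\sum_i(a\rho_i\Delta_i-\lambda_id_i)\le\frac{a^2}{8\lambda},\qquad \sum_i(a\rho_i\Delta_i-\lambda_id_i)\le\frac{a^2}{4\lambda U}+\sum_i\frac{\lambda_iy_i^2}{2e}. \tag{13}$$

Before $x_1$, take $a=\alpha$ and integrate (2), using (3) and (5). Use the first bound in (13) up to $x_f$ and the second afterwards. The outcome is

$$F(x_1)+\sum_iy_i+\int_{x_1}^\infty\Big(c+\sum_i\frac{\lambda_iy_i^2}{2e}\Big)dx\le\Phi . \tag{14}$$

After $x_1$, define

$$\tau(x)=\int_x^\infty\lambda\,dx,\qquad b=\Big(\frac{U_1}\Phi+\tau(x_1)\Big)^{-1},\qquad \psi=\frac{(1-b\tau)^2}{U_1}\exp\Big(-\int_{x_1}^x\frac\alpha U\,dx\Big).$$

Then

$$a\equiv\alpha+\frac{U\psi'}\psi=\frac{2b\lambda U}{1-b\tau},$$

and (11) is the statement $\psi'\le0$. Moreover $\psi U\le(1-b\tau)^2$ and $\lim\psi U\ge1/M$.

By (1), $F\ge\sum_i(\rho_iU\Delta_i-y_i)$. As $\psi'\le0$, it follows that

$$(\psi F)'\le\psi\sum_i(a\rho_i\Delta_i-\lambda_id_i)+\psi c-\psi'\sum_iy_i .$$

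Apply (13), noting that $\psi a^2/(4\lambda U)\le b^2\lambda$. Where $\lambda=0$, also $a=0$, and the first sum is non-positive. Integration and (14) give

$$\limsup\psi F\le\psi(x_1)\Phi+b^2\tau(x_1)=b^2\Big(\frac{U_1}\Phi+\tau(x_1)\Big)=b .$$

Finally (1) gives $\psi F\ge\psi U\sum_i\rho_iY_i-\psi\sum_iy_i$, and $\psi\to0$. Hence $Y_\infty\le Mb$. ∎

According to (10), the species combine through the sum of their *inverse* cross sections. In chemical equilibrium the analogous statement follows from the effective cross section of [7] by the Cauchy–Schwarz inequality. Here it holds for arbitrary conversion rates.

## 5. Textbook expansion history

Take a constant number $g_*$ of relativistic degrees of freedom, an equilibrium start, and $\lambda_i\propto x^{-2-n}$, $\alpha=1$, $c=0$.

- For $n=0$ this is exactly the case of Section 3.2 without decaying species.
- For $n=1$ it is p-wave annihilation at leading order in velocity, in the limit $\gamma\to\infty$.

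Use equality for $\lambda$ in (10). Let $g=\sum_ig_i$, and let $\bar Y\propto x^2K_2(x)$ be the equilibrium yield of $g$ states of mass $m$. Choose

$$\lambda(x_f)\bar Y(x_f)=\frac1{100},\qquad U=2+x-x_f-\frac32\ln\frac x{x_f},\qquad y_i=e^2\,\frac{g_i}g\,\bar Y(x_f).$$

Weak-scale relics have $x_f\approx20$–$35$. These $y_i$ are admissible, because $\sqrt x\,e^xK_\nu(x)$ decreases for $\nu\ge\frac12$ and $\rho^{3/2}e^{(\rho-1)(U-x)}\le1$ for $\rho\ge1$.

Write $\lambda_f=\lambda(x_f)$, $x_1=zx_f$ and $\beta=1-3/(2x_f)$. Using $U\ge2+\beta(x-x_f)$, one may take $\Phi=P/\lambda_f$ with

$$P=\frac{x_f}{8(n+3)}+\frac{\ln[1+\beta x_f(z-1)/2]+C}{4\beta}+\frac{e^2}{100}+\frac{\zeta e^3x_f}{2\cdot10^4(n+1)},$$

$$C=\int_0^{z-1}\frac{(1+t)^{n+2}-1}t\,dt,\qquad\zeta=\sum_i\frac{\lambda_i}\lambda\,\frac{g_i^2}{g^2}.$$

For one species, or any number of identical ones, $\zeta=1$. Since $U/x$ increases, $M=e^{3/(2U_1)}$ is admissible. The limit becomes

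$$Y_\infty\le\frac1{\lambda_fJ},\qquad J=e^{-3/(2U_1)}\Big[\frac{U_1}P+\frac{x_f}{(n+1)z^{n+1}}\Big]. \tag{15}$$

Take $z=3$, $C=6$ for $n=0$, and $z=2$, $C=29/6$ for $n=1$. In both cases $U_1/x_1>1/2$.

The right side of (11) minus the left has derivative $\lambda[1-2U'+2(n+2)U/x]>0$. It therefore suffices to check (11) at $x_1$. There it reads $P\le z^{n+2}/2$, that is $P\le4.5$ for $n=0$ and $P\le4$ for $n=1$.

To see how much room is left, consider identical species with no other annihilation and with fast elastic scattering. Their total yield obeys $Y'=-\tilde\lambda(Y^2-\bar Y^2)$. For $n=1$, $\tilde\lambda=\lambda$. For $n=0$,

$$\tilde\lambda=\lambda\,(K_1/K_2)^2\le\lambda\,x^2/(x+\tfrac32)^2 .$$

Here $Y\ge\bar Y$ and $(1/Y)'\le\tilde\lambda$. Integrating from $x_a=x_f-4.5$ shows that this scenario has $Y_\infty\ge1/(\lambda_fJ_0)$, where

$$J_0=100\,e^{-4.5}\Big(\frac{x_f}{x_a}\Big)^{3/2}+\begin{cases}x_f^2/(x_a+\frac32),&n=0,\\[2pt] x_f^3/(2x_a^2),&n=1.\end{cases}$$

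No valid limit can improve on (15) by more than the factor $J_0/J$, shown in Table 1. The same example shows that the sum over species in (10) is necessary.

**Table 1.** The limit (15) and its distance from an attainable abundance, for $\zeta=1$.

| $x_f$ | $P$ ($n=0$) | $J$ | $J_0/J$ | $P$ ($n=1$) | $J$ | $J_0/J$ |
|---|---|---|---|---|---|---|
| 20 | 3.35 | 18.0 | 1.40 | 2.64 | 9.7 | 1.88 |
| 25 | 3.59 | 21.7 | 1.38 | 2.83 | 11.6 | 1.73 |
| 30 | 3.82 | 25.2 | 1.38 | 3.02 | 13.4 | 1.66 |
| 35 | 4.06 | 28.4 | 1.40 | 3.20 | 15.0 | 1.63 |

For s-wave annihilation, $\lambda_i=\sqrt{\pi g_*/45}\,M_{\rm Pl}m\sigma_i/x^2$, and (15) reads

$$\Omega h^2\le\frac{x_f^2}{J\sqrt{g_*}}\;\sum_i\rho_i^2\,\frac{10^{-27}\,{\rm cm^3/s}}{\sigma_i}. \tag{16}$$

A 100 GeV Majorana LSP with $\sigma_i=3\times10^{-26}\,{\rm cm^3/s}$ and $g_*=80$ has $x_f\simeq27$ and $x_f^2/J\simeq31.6$. No additional reaction can then bring it to $\Omega h^2=0.12$.

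A wino triplet gives a two-species example. At tree level and neglecting $m_W/m$, the processes $\tilde\chi^0\tilde\chi^0\to W^+W^-$ and $\tilde\chi^+\tilde\chi^-\to W^3W^3$ have Dirac's form. They give $\sigma_i=2\pi\alpha_2^2/m^2$ for the neutralino and $\pi\alpha_2^2/(2m^2)$ for the chargino. For $m=600$ GeV, $\alpha_2=1/30$ and $g_*=86$, one finds $x_f\simeq30$ and $\Omega h^2<0.09$, for any chargino lifetime and any conversion rate.

For the bino benchmark of [2,4], the slepton masses from the endpoints and the measured LSP composition determine both $\lambda$ and $\gamma$ in Section 3.3. The heavier sparticles enter (12) through Section 3.1. Neither the coannihilation rates nor the Higgs-mediated channels have to be known.

## 6. Summary

The one-sided inference proposed in [2] can be made rigorous, provided that the inverse annihilation rates of all long-lived partners are summed. The resulting limit (12) holds for the full momentum-dependent Boltzmann equations, with arbitrary unknown reactions and any expansion history with conserved entropy. In the textbook case this generality costs at most a factor of about 1.4 for s-wave annihilation, and 1.6–1.9 for p-wave annihilation.

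The result does not sharpen the 10–20% precision quoted within the MSSM. It supplies an upper limit that survives when the MSSM and the equilibrium assumptions are given up. Its p-wave form requires the elastic inequality (8). It does not cover a particle–antiparticle asymmetry, a second radiation bath, or a sparticle that neither annihilates nor decays at a known minimal rate.
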